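# Weak Uniqueness for the Stochastic Heat Equation with Stable Noise below the Branching Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-negative solutions of $\partial_tY=\frac12\Delta Y+Y^\beta\dot L$ on $\mathbb R^d$, where $\dot L$ is a spectrally positive $\alpha$-stable white noise and $1<\alpha<\min\{2,1+2/d\}$. The known duality arguments require $\alpha\beta\ge1$. We prove uniqueness in law in two regions with $\alpha\beta<1$, in every dimension. It holds for all $\beta\in(0,1/\alpha)$, however small, when $\alpha$ is close to $1$. It also holds for every admissible $\alpha$ when $\alpha\beta$ is close to $1$.

## 1. Introduction

This paper is about non-negative solutions of
$$\partial_tY_t(x)=\tfrac12\Delta Y_t(x)+Y_{t-}(x)^\beta\dot L(t,x),\qquad t\ge0,\ x\in\mathbb R^d,\tag{1.1}$$
where $\dot L$ is an $\alpha$-stable white noise with only positive jumps. Write $\gamma=\alpha\beta$. The equation describes a population in which each individual branches at rate $Y^{\gamma-1}$. We treat $\gamma<1$, where this rate blows up as the density vanishes.

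For Gaussian noise and $d=1$, Mytnik [My98] proved weak uniqueness for $\frac12<\beta<1$ by approximate duality, and Mytnik and Perkins [MP] proved pathwise uniqueness for $\beta>\frac34$. Recently Han [Ha] obtained weak uniqueness for non-degenerate coefficients of any Hölder order. Li, Xiong and Yang [LXY] obtained it for bounded density-dependent branching rates.

For stable noise, Mytnik [My02] constructed solutions when $1<\alpha<\min\{2,1+2/d\}$ and $0<\gamma<1+2/d$. He proved weak uniqueness for $\gamma=1$, the case of super-Brownian motion with stable branching, and left the other values open. Maitra [Ma] settled $d=1$, $1<\gamma<\alpha$ by approximate duality, and pointed out that this method cannot treat $\gamma<1$. Yang and Zhou [YZ] proved pathwise uniqueness for $d=1$ and
$$\frac{2(\alpha-1)}{(2-\alpha)^2}<\beta<\frac1\alpha+\frac{\alpha-1}2.$$
Their region excludes small $\beta$ for each $\alpha$, and it meets $\{\gamma<1\}$ only when $\alpha<\sqrt5-1$. Our two results remove these two restrictions separately, and both hold in all dimensions.

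### 1.1 Model and Main Result

Let $M_F$ be the space of finite measures on $\mathbb R^d$ with the weak topology, and write $\|\mu\|=\langle\mu,1\rangle$. We identify a density with its measure. Put
$$m(dz)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}z^{-1-\alpha}\,dz,\qquad z>0.$$
The noise is $L(ds,dx)=\int z\,\tilde N(ds,dx,dz)$, where $\tilde N$ is a compensated $(\mathcal F_t)$-Poisson random measure with intensity $ds\,dx\,m(dz)$.

**Definition 1.1.** A *solution* of (1.1) is an adapted càdlàg $M_F$-valued process $Y$, together with a non-negative predictable field $Y(s,x)$, such that $Y_s(dx)\,ds=Y(s,x)\,dx\,ds$ and, for every Schwartz function $\psi$,
$$\langle Y_t,\psi\rangle=\langle Y_0,\psi\rangle+\int_0^t\langle Y_s,\tfrac12\Delta\psi\rangle\,ds+\int_0^t\!\!\int\psi(x)Y(s,x)^\beta L(ds,dx).\tag{1.2}$$
*Weak uniqueness* holds if any two solutions with the same initial measure have the same finite dimensional distributions.

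Throughout, $1<\alpha<\min\{2,1+2/d\}$ and $0<\gamma<1$. The stochastic integral in (1.2) is well defined because $Y^\gamma\le1+Y$. Solutions exist by [My02, Theorem 1.5]; see also [Hu].

**Theorem 1.2.** *There are constants $\alpha_0=\alpha_0(d)>1$ and $\gamma_0=\gamma_0(\alpha,d)<1$ such that weak uniqueness holds for (1.1), from every $Y_0\in M_F$, in each of the following cases:*

*(a) $\alpha<\alpha_0$ and $0<\alpha\beta<1$;*

*(b) $\gamma_0<\alpha\beta<1$.*

In dimension one, case (a) together with [My02] and [Ma] covers every $\beta\in(0,1)$ when $\alpha<\alpha_0$. Case (b) shows that the limit $\alpha\beta=1$ of the duality method is not a threshold for uniqueness, for any $\alpha$ or $d$.

**Remark 1.3.** We do not settle the whole range $\alpha\beta<1$. The numbers $\alpha_0-1$ and $1-\gamma_0$ given by the proof are small, and we have not tried to optimize them.

### 1.2 Proof Strategy

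In Section 2 we define a Markov chain on $M_F$ with time step $h$, in which $u^\gamma$ is replaced by a function that is smooth below the level $\varepsilon$. Let $Q=Q_{\varepsilon,h}$ be its transition operator. Theorem 1.2 follows from the next statement.

**Theorem 1.4.** *Assume (a) or (b). Let $Y$ be a solution with $\mathbb E\|Y_0\|<\infty$. Let $0<T\le1$, $0\le\varphi\in C_c^\infty(\mathbb R^d)$ and $F_0(\mu)=e^{-\langle\mu,\varphi\rangle}$. Then*
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\big|\mathbb EF_0(Y_T)-\mathbb E\,Q_{\varepsilon,T/N}^NF_0(Y_0)\big|=0.$$

The error is an integral of a product of two factors. One is the discrepancy between the two noise intensities, which is concentrated where $Y$ is small. The other is a derivative of order $\alpha$ of $Q^kF_0$.

Comparison with the backward equation of an approximation is also the method of [LXY]. For Gaussian noise the second factor has a sign, because convexity propagates [CFG, LXY]. That mechanism is lost here. Even for $dX=X^\beta dL$, the generator sends $(u-1)_+$ to a multiple of $u^\gamma(1-u)^{1-\alpha}$ on $(0,1)$, which is concave near $0$. We therefore estimate the two factors in absolute value.

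In case (a) we show that the set $\{0<Y\le\lambda\}$ carries noise intensity $O(\lambda^{c_0})$, with $c_0>0$ independent of $\alpha$ and $\beta$. This is a stochastic analogue of the porosity of free boundaries [KKPS]. The proof uses the Li–Yau inequality [LY] and Widman's hole-filling argument [Wi].

In case (b) we represent the first derivative of $Q^kF_0$ by a tagged particle that deposits mass along its path, in the spirit of Evans's immortal particle [Ev]. We prove a nearly sharp negative moment bound for the density at this particle. It yields a Lyapunov function for the derivative of order $\alpha$.

**Layout of the paper.** Section 2 constructs the chain and the tagged particle. Section 3 contains the two estimates on small values. Section 4 states three propositions and deduces the theorems, and Section 5 proves the propositions. The appendices justify two differentiation formulas.

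The letters $c,C$ denote positive constants that may change between lines. They never depend on $\varepsilon$, $h$ or the state of the chain. We write $C_\varepsilon$ when dependence on $\varepsilon$ is allowed.

## 2. Preliminaries

Let $p_t$ be the heat kernel of $\frac12\Delta$ and $P_t$ its semigroup. Put
$$\kappa=1-\tfrac d2(\alpha-1)\in(0,1),\qquad\rho(t)=t^{\kappa/(\alpha-\gamma)}.$$
At density $\rho(t)$, the noise produces relative changes of order one in time $t$. Since $p_r\le r^{-d/2}$, Jensen's inequality gives
$$\int p_r(x-y)^\alpha f(y)^\gamma\,dy\le r^{\kappa-1}(P_rf(x))^\gamma,\qquad f\ge0.\tag{2.1}$$

Apply (1.2) on the intervals of a partition, with the test function frozen on each, and refine the partition (compare [YZ, Proposition 2.2]). For Schwartz $\psi$ and $s\le t$ this gives
$$\langle Y_s,P_{t-s}\psi\rangle=\langle Y_0,P_t\psi\rangle+\int_0^s\!\!\int P_{t-r}\psi(x)Y(r,x)^\beta L(dr,dx).\tag{2.2}$$
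By the scaling of $m$, this local martingale jumps by $zP_{t-s}\psi(x)$ at rate $Y(s,x)^\gamma ds\,dx\,m(dz)$. It is a supermartingale when $\psi\ge0$. In particular $\mathbb E\|Y_t\|\le\mathbb E\|Y_0\|$.

**The chain.** Fix $\varepsilon,h>0$ with $\rho(h)\le\varepsilon$, and let $a(u)=u(u+\varepsilon)^{\gamma-1}$. Direct computation gives
$$0\le u^\gamma-a(u)\le\frac{\varepsilon u^\gamma}{\varepsilon+u}\le\varepsilon^\gamma,\qquad\gamma(u+\varepsilon)^{\gamma-1}\le a'(u)\le(u+\varepsilon)^{\gamma-1}.\tag{2.3}$$
Also $0\le-a''(u)\le2(1-\gamma)(u+\varepsilon)^{\gamma-2}$, so for $v\ge0$,
$$0\le a'(u)-a'(u+v)\le2(1-\gamma)(u+\varepsilon)^{\gamma-1}\log\Big(1+\frac v{u+\varepsilon}\Big).\tag{2.4}$$

Choose $z_h$ so that $b:=\int_{z_h}^\infty z\,m(dz)$ satisfies $hb\varepsilon^{\gamma-1}=\frac12$. Let $m_h$ be the restriction of $m$ to $(z_h,\infty)$, and put $n(z)=m_h((z,\infty))$. Then $n(z)\le Cz^{-\alpha}$ and $\int_0^\infty n=b$.

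For $f\in L^1_+$ let $\Pi(f)=\sum_iz_i\delta_{x_i}$, where $(x_i,z_i)$ is a Poisson process with intensity $f(x)\,dx\,m_h(dz)$. Put $\Xi(f)=\Pi(f)-bf$. Each use of $\Xi$ involves a fresh Poisson process. The chain is
$$X_{k+1}=u+\Xi(ha(u)),\qquad u=P_hX_k.$$
Since $hba'\le\frac12$, we have $X_{k+1}\ge u/2$.

For $u,v\in L^1_+$, the *layer*
$$v+\Xi\big(h[a(u+v)-a(u)]\big)\tag{2.5}$$
is a non-negative measure with mean $v$. Its sum with $u+\Xi(ha(u))$ has the law of $u+v+\Xi(ha(u+v))$. This is the monotone coupling of Dawson and Li [DL].

**Lemma 2.1.** *Let $s<t$, $\tau>0$ and $M=P_{\tau+t-s}Y_s(x)$. Then*
$$\mathbb E\big[|P_\tau Y_t(x)-M|\,\big|\,\mathcal F_s\big]\le7\kappa^{-1}(t-s)^{\kappa/\alpha}M^\beta.$$
*For fixed $t-s$ this also holds with $\tau=0$ and $P_0Y_t(x)=Y(t,x)$, for a.e. $(t,x)$. For $\tau\ge h$ it holds with $(Y_s,Y_t,t-s)$ replaced by $(X_0,X_k,kh)$.*

*Proof.* Let $\phi(u)=\sqrt{1+u^2}-1$. Its first order Taylor remainder with increment $v$ is at most $2\min\{v^2,|v|\}$, and $\int\min\{z^2,z\}\,m(dz)\le3$.

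Let $R$ be a purely discontinuous local martingale from $0$ that jumps by $zg(r,y)$ at rate at most $f(r,y)\,dr\,dy\,m(dz)$. Put $A=\mathbb E\iint|g|^\alpha f$. Itô's formula and Fatou's lemma give $\mathbb E\phi(R/\lambda)\le6\lambda^{-\alpha}A$. Taking $\lambda=A^{1/\alpha}$ and using $|u|\le1+\phi(u)$, we get
$$\mathbb E|R|\le7A^{1/\alpha}.\tag{2.6}$$

Apply this to (2.2), conditionally on $\mathcal F_s$. By (2.1) and the supermartingale property, $A\le\kappa^{-1}(t-s)^\kappa M^\gamma$. The case $\tau=0$ follows from Fatou's lemma.

For the chain, interpolate each step by the compound Poisson martingale $r\mapsto\Xi(ra(u))$, $r\le h$. Then use $\sum_{i=1}^kh(ih)^{\kappa-1}\le\kappa^{-1}(kh)^\kappa$. ∎

**Derivatives.** Let $\mathcal D$ be the class of bounded measurable $F:M_F\to\mathbb R$ such that
$$F(\mu+\nu)-F(\mu)=\int_0^1\langle\nu,DF(\mu+t\nu,\cdot)\rangle\,dt,\qquad\mu,\nu\in M_F,$$
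for some bounded measurable $DF(\mu,x)$ that is continuous in $\mu$ for total variation. Define
$$\begin{aligned}\mathcal HF(\mu,x)&=\int[F(\mu+z\delta_x)-F(\mu)-zDF(\mu,x)]\,m_h(dz)\\&=\int_0^\infty[DF(\mu+z\delta_x,x)-DF(\mu,x)]\,n(z)\,dz.\end{aligned}\tag{2.7}$$

**Lemma 2.2.** *If $F\in\mathcal D$, then $QF\in\mathcal D$. With $X_0=\mu$ and $u=P_h\mu$,*
$$DQF(\mu,y)=\int p_h(x-y)\,\mathbb E\big[DF(X_1,x)+ha'(u(x))\mathcal HF(X_1,x)\big]\,dx,\tag{2.8}$$
$$QF(\mu)-F(u)=\int_0^h\!\!\int a(u(x))\,\mathbb E\,\mathcal HF\big(u+\Xi(ta(u)),x\big)\,dx\,dt.\tag{2.9}$$

The proof is in Appendix A.

**The tagged chain.** Let $B$ be a random walk from $y$ with step density $p_h$. Given $B$, start from $S_0=\mu$ and put
$$U_k=P_hS_k,\qquad S'_{k+1}=U_k+\Xi(ha(U_k)),\qquad S_{k+1}=S'_{k+1}+\zeta_k\delta_{B_{k+1}}.$$
Given the past and $B$, the deposit $\zeta_k$ is independent of $S'_{k+1}$. It has density $ha'(U_k(B_{k+1}))n(z)$ on $(0,\infty)$ and is $0$ with the remaining probability. The pair $(S_k,B_k)$ is a Markov chain, and (2.7) and (2.8) give
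$$DQ^kF(\mu,y)=\mathbb E\,DF(S_k,B_k).\tag{2.10}$$

We record two further facts. First, by putting all deposits into the layer (2.5), we can arrange that $S_k\ge X_k$, where $X$ is the untagged chain from $\mu$ and is independent of $B$.

Second, divide time by $s$, space by $\sqrt s$ and densities by $\rho(s)$. This turns the tagged chain with parameters $(\varepsilon,h)$ into the one with parameters $(\varepsilon/\rho(s),h/s)$, and it preserves the condition $\rho(h)\le\varepsilon$.

## 3. Two Estimates on Small Values

Let $w(x)=\exp(-\frac12\sqrt{1+|x|^2})$, and consider the finite measure
$$d\mathbb M=e^{-s}w(x)\,d\mathbb P\,ds\,dx,\qquad s>0,\ x\in\mathbb R^d.$$
Inside $\mathbb M$-integrals, $Y$ stands for $Y(s,x)$.

**Proposition 3.1.** *Let $\alpha\le1+\frac1{2d}$ and $\gamma\le\frac12$. There are constants $c_0\in(0,\frac14]$ and $C$, depending only on $d$, such that every solution satisfies*
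$$\mathcal X(\lambda):=\int Y^\gamma\min\{1,(\lambda/Y)^{1/2}\}\,d\mathbb M\le C\lambda^{c_0},\qquad0<\lambda\le\tfrac12.$$

*Proof.* Here $\kappa\ge\frac34$, $\beta\le\frac12$ and $\frac12\le\alpha-\gamma\le\frac32$. All constants in this proof depend only on $d$.

Fix $\lambda\in(0,1]$ and define $r$ by $\lambda=1600\rho(r)$. Then $r\le\lambda^{1/2}$. Put
$$Z_s=P_rY_s(x),\qquad\psi(u)=(\lambda/u)^{1/2}\mathbf 1_{\{u>\lambda\}},\qquad\mathcal Y=\int(\lambda/Y)^{1/2}\mathbf 1_{\{Y>\lambda/2\}}\,d\mathbb M.$$
Shifting time forward by at most $r$ increases the $\mathbb M$-integral of a non-negative function $f$ by at most a factor $e$. It also changes this integral by at most $Cr\sup f$.

Let $0<t-s\le r$, $\tau\ge0$ and $M=P_{\tau+t-s}Y_s(x)$. Lemma 2.1 and Markov's inequality give
$$\mathbb P\big(|P_\tau Y_t(x)-M|>M/2\,\big|\,\mathcal F_s\big)\le\tfrac12\psi(M)\quad\text{on }\{M>\lambda\}.\tag{3.1}$$
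With $\tau=0$, it follows that $Y(t,x)\in[M/2,3M/2]$ with conditional probability at least $\frac12$. Hence
$$\int\psi(P_{r'}Y_s(x))\,d\mathbb M\le C\mathcal Y,\qquad0<r'\le r.\tag{3.2}$$

*Step 1: points where $Y$ is small but $Z$ is not.* We have $P_{2r}Y_s(x)\ge2^{-d/2}Z_s$. So (3.1) with $\tau=t-s=r$ gives
$$\mathbb P(Z_{s+r}\le\lambda\mid\mathcal F_s)\le C\psi(Z_s)\quad\text{on }\{Z_s>\lambda\};$$
this is trivial when $Z_s\le2^{d/2+1}\lambda$. Thus $\mathbb M(Z_s>\lambda\ge Z_{s+r})\le C\mathcal Y$.

Upcrossings exceed downcrossings by $\mathbb M(Z_{s+r}>\lambda)-\mathbb M(Z_s>\lambda)\le Cr$. Therefore
$$\mathbb M(Z_s\le\lambda<Z_{s+r})\le C(\mathcal Y+r).$$
By (3.1) and (3.2), also $\mathbb M(Z_s>\lambda,\ Y(s+r,x)\le\lambda/2)\le C\mathcal Y$. Adding the last two bounds and shifting time, we get
$$\mathbb M(Y\le\lambda/2,\ Z_s>\lambda)\le C(\mathcal Y+r).\tag{3.3}$$

*Step 2: points where $Z$ is small.* Let $\lambda_1=2^de\lambda$. Take a smooth non-increasing $\chi$ with $\chi=1$ on $[0,\lambda_1]$, $\chi=0$ on $[2\lambda_1,\infty)$ and $|\chi^{(j)}|\le C\lambda^{-j}$ for $j=1,2$. Put
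$$f(u)=u\chi(u),\qquad g(u)=\int_0^u\chi.$$

For $M=P_{r'}\mu$, the Cauchy–Schwarz inequality gives the Li–Yau bound $M\partial_{r'}M-\frac12|\nabla M|^2\ge-\frac d{2r'}M^2$. Since $\chi'\le0$,
$$\partial_{r'}f(M)=\tfrac12\Delta g(M)+\chi'(M)\big(M\partial_{r'}M-\tfrac12|\nabla M|^2\big)\le\tfrac12\Delta g(M)+\frac{C\lambda}{r'}\psi(M).$$
Take $\mu=Y_s$ and integrate over $r'\in[r/4,r/2]$ and against $\mathbb M$. We use $|\Delta w|\le Cw$, $0\le f,g\le C\lambda$ and (3.2). After a time shift we obtain
$$\int\big[f(P_{r/2}Y_s(x))-f(P_{r/4}Y_{s+r/4}(x))\big]\,d\mathbb M\le C\lambda(\mathcal Y+r).\tag{3.4}$$

Next let $\mathcal Af(u)=\int[f(u+z)-f(u)-zf'(u)]\,m(dz)$. By (2.2) and Itô's formula, the left side of (3.4) equals
$$-\int_{r/4}^{r/2}dr'\int\Big[\mathcal Af(P_{r'}Y_{s'}(x))\int p_{r'}(x-y)^\alpha Y(s',y)^\gamma\,dy\Big]\,d\mathbb M,\qquad s'=s+\tfrac r2-r'.\tag{3.5}$$
For $u\le\lambda_1$ we have $-\mathcal Af(u)\ge\int_{2\lambda_1}^\infty z\,m(dz)\ge c\lambda^{1-\alpha}$. Moreover $|\mathcal Af|\le C\lambda^{1-\alpha}$ everywhere, and $\mathcal Af=0$ on $[2\lambda_1,\infty)$. Note also that $\lambda^{1-\alpha}r^\kappa$ is comparable to $\lambda^{1-\gamma}$.

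By (2.1) and (3.2), the region $P_{r'}Y_{s'}(x)>\lambda_1$ contributes at least $-C\lambda\mathcal Y$ to (3.5).

For the other region, let $|x-y|\le\sqrt r$. Then $p_{r'}(x-\cdot)\le2^de\,p_r(y-\cdot)$, so $P_rY_{s'}(y)\le\lambda$ implies $P_{r'}Y_{s'}(x)\le\lambda_1$. Also
$$\int_{|x-y|\le\sqrt r}p_{r'}(x-y)^\alpha w(x)\,dx\ge c\,r^{\kappa-1}w(y).$$
Hence this region contributes at least $c\lambda^{1-\gamma}\int_{s\ge r}Y^\gamma\mathbf 1_{\{Z_s\le\lambda\}}\,d\mathbb M$. Comparing with (3.4),
$$\int_{s\ge r}Y^\gamma\mathbf 1_{\{Z_s\le\lambda\}}\,d\mathbb M\le C\lambda^\gamma(\mathcal Y+r).\tag{3.6}$$

*Step 3: hole filling.* By (3.3) and (3.6),
$$\int Y^\gamma\mathbf 1_{\{Y\le\lambda/2\}}\,d\mathbb M\le C\lambda^\gamma(\mathcal Y+r).$$
Use $\lambda^\gamma\le2Y^\gamma$ on $\{Y>\lambda/2\}$, and replace $\lambda$ by $2\lambda$. For $\lambda\le\frac12$ we get
$$\int Y^\gamma\mathbf 1_{\{Y\le\lambda\}}\,d\mathbb M\le C\int Y^\gamma(\lambda/Y)^{1/2}\mathbf 1_{\{Y>\lambda\}}\,d\mathbb M+C\lambda^{1/2}.$$
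The function $\mathcal X$ is locally Lipschitz, and the integral on the right equals $2\lambda\mathcal X'(\lambda)$ for a.e. $\lambda$. Thus $c_0\mathcal X\le\lambda\mathcal X'+\lambda^{1/2}$ for some $c_0\in(0,\frac14]$. This means
$$(\lambda^{-c_0}\mathcal X)'\ge-\lambda^{-c_0-1/2}.$$
Integrate over $[\lambda,\frac12]$. Since $\gamma\le\frac12$, the value $\mathcal X(\frac12)$ is at most the total mass of $\mathbb M$. This finishes the proof. ∎

The second estimate concerns the tagged chain from $(\mu,y)$. For $l\ge1$, $s=lh$ and $0\le r\le s$, put
$$\xi_r=\frac{\rho(s)}{\varepsilon+P_rU_{l-1}(B_l)},\qquad\Theta=\frac{\rho(s)}{\rho(s)+\varepsilon+P_{s/2}\mu(y)}.$$

**Proposition 3.2.** *There are $\gamma_1\in[\frac34,1)$, $\vartheta>0$ and $C$, depending only on $\alpha$ and $d$, such that $\mathbb E\,\xi_r^{\alpha/2}\le C\Theta^\vartheta$ whenever $\gamma\ge\gamma_1$.*

*Proof.* All constants in this proof depend only on $\alpha$ and $d$. By scaling, assume $s=1$. Put
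$$R=P_rU_{l-1}(B_l),\qquad K=P_{1/2}\mu(y),\qquad\eta=\frac{2-\alpha}8.$$

*Step 1: large initial density.* We claim that, for some $\vartheta_1>0$,
$$\mathbb P(R\le K^{1/2})\le CK^{-\vartheta_1},\qquad K\ge1.\tag{3.7}$$
Comparing Gaussian kernels gives $A:=P_{1+r}\mu(B_l)\ge cKe^{-|B_l-y|^2}$. Since $B_l-y$ is standard Gaussian, $A\ge cK^{3/4}$ outside an event of probability $CK^{-1/16}$.

We also have $R\ge P_{r+h}X_{l-1}(B_l)$, with $X$ independent of $B$. So Lemma 2.1 gives $\mathbb P(R\le A/2\mid B)\le CA^{\beta-1}$. As $1-\beta\ge1-1/\alpha$, (3.7) follows.

In Steps 2 and 3 we prove
$$\mathbb P(\varepsilon+R\le1/\Lambda)\le C\Lambda^{-1+2\eta},\qquad\Lambda\ge1.\tag{3.8}$$
We may assume that $\Lambda$ is large and that $\varepsilon\le1/\Lambda$. By (3.7) we may also assume $K\le\Lambda^{1/\vartheta_1}$.

The condition $\rho(h)\le\varepsilon$ gives $h\le\varepsilon^{\alpha-\gamma}$. Thus $h$ is small, and $z_h^{\alpha-1}\le Ch\varepsilon^{\gamma-1}\le C\varepsilon^{\alpha-1}$. In particular $z_h\le z_*:=\Lambda^{-\eta}$.

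*Step 2: a deposit larger than $z_*$ occurs early.* Let $J$ be the set of $j$ with $\frac18\le(j+1)h\le\frac14$, and let $j^*=\max J$. Put
$$I_j=\sum_{i<j}ha'(U_i(B_{i+1})),\qquad I=I_{j^*+1}.$$
Let $\mathcal F'_i$ be generated by the whole path $B$ and the first $i$ steps of $S$. Then $I_{i+1}$ is $\mathcal F'_i$-measurable. Put
$$p_*=1+\frac1{\vartheta_1}+\frac1{\alpha-1},\qquad\Lambda_1=\Lambda^{p_*},\qquad\phi(u)=\min\{1,u/\Lambda_1\}.$$

Fix $j\in J$ and let $N_i=P_{(j+1-i)h}S_i(B_{j+1})$, so that $N_j=U_j(B_{j+1})$. The increment $N_{i+1}-N_i$ is a centred term plus a term bounded by $\zeta_i((j-i)h)^{-d/2}$. Since $\phi$ is concave and subadditive, for $i<j$ we have
$$\mathbb E[\phi(N_{i+1})\mid\mathcal F'_i]\le\phi(N_i)+C\Lambda_1^{1-\alpha}((j-i)h)^{\kappa-1}(I_{i+1}-I_i).$$
Multiply by $\mathbf 1_{\{I_{i+1}\le1\}}$, take expectations and sum over $i<j$. Then multiply by $h$ and sum over $j\in J$. We have $\mathbb EN_0=P_{2(j+1)h}\mu(y)\le CK$ and $\sum_jh((j-i)h)^{\kappa-1}\le C$. Therefore
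$$\mathbb E\big[h\,\#\{j\in J:U_j(B_{j+1})>\Lambda_1\};\ I\le1\big]\le C(K/\Lambda_1+\Lambda_1^{1-\alpha})\le C/\Lambda.$$

Outside an event of probability $C/\Lambda$, either $I>1$, or $U_j(B_{j+1})\le\Lambda_1$ for at least half of the $j\in J$. In both cases $I\ge c\Lambda^{-p_*(1-\gamma)}$, by (2.3). Choose $\gamma_1$ so that $p_*(1-\gamma_1)\le\eta(\alpha-1)/2$.

Let $\tau=\min\{j:\zeta_j>z_*\}$. We have
$$\mathbb P(\zeta_j>z_*\mid\mathcal F'_j)=c'z_*^{1-\alpha}(I_{j+1}-I_j),\qquad c'=1/\Gamma(2-\alpha).$$
So $\mathbf 1_{\{\tau\ge j\}}\exp(c'z_*^{1-\alpha}I_j)$ is a supermartingale, and
$$\mathbb P(\tau>j^*)\le C/\Lambda+\exp(-c\Lambda^{\eta(\alpha-1)/2})\le C/\Lambda.\tag{3.9}$$

*Step 3: integrating over the size of this deposit.* Let $O$ be the ball of radius $\log\Lambda$ about $y$, and define
$$\Phi(\nu)=\Lambda^{-1}\int_O\big(1-e^{-\Lambda P_{h+r/2}\nu(x)}\big)\,dx.$$
Then $\Phi\in\mathcal D$, $0\le\Phi\le|O|/\Lambda$ and $D\Phi\ge0$. By (2.10), $DQ^k\Phi\ge0$. The fundamental theorem of calculus gives, for all $k,\nu,x$,
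$$\int_0^\infty DQ^k\Phi(\nu+z\delta_x,x)\,dz\le|O|/\Lambda.$$
Given $\tau=j$, $S'_{j+1}$ and $B_{j+1}$, the deposit $\zeta_j$ has a density bounded by $1/z_*$. The Markov property at step $j+1$ and (2.10) therefore yield
$$\mathbb E[D\Phi(S_{l-1},B_{l-1});\ \tau\le j^*]\le\frac{|O|}{z_*\Lambda}\le C\Lambda^{-1+2\eta}.$$

Now $D\Phi(S_{l-1},B_{l-1})$ is the conditional mean, given the first $l-1$ steps of $(S,B)$, of
$$P_{r/2}\big(\mathbf 1_Oe^{-\Lambda P_{r/2}U_{l-1}}\big)(B_l).$$
By Jensen's inequality this quantity is at least $e^{-\Lambda R}-P_{r/2}\mathbf 1_{O^c}(B_l)$. The subtracted term has mean at most $C/\Lambda$. Hence $\mathbb E[e^{-\Lambda R};\tau\le j^*]\le C\Lambda^{-1+2\eta}$. Together with (3.9), this proves (3.8).

*Step 4: conclusion.* By (3.8), $\mathbb E\xi_r^{1-3\eta}\le C$, and $1-3\eta>\alpha/2$. This proves the claim when $\varepsilon,K\le1$. If $\varepsilon\ge\max\{1,K\}$, use $\xi_r\le1/\varepsilon$. If $K\ge\max\{1,\varepsilon\}$, split according to whether $R>K^{1/2}$, and use (3.7) and Hölder's inequality. ∎

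## 4. Overview of the Proof of Theorem 1.4

Fix $\varphi$ and put $F_k=Q^kF_0$. From now on $\varepsilon\le1$, $\rho(h)\le\varepsilon$ and $kh\le1$, and constants may depend on $\varphi$. Set
$$\theta=\tfrac12\big(\alpha-1+\min\{1,2/d\}\big),\qquad\sigma=\frac{\alpha-1}\theta\in(0,1).$$

The first proposition holds for every $\gamma\in(0,1)$.

**Proposition 4.1.** *For all $\mu,\nu\in M_F$ and $x\in\mathbb R^d$,*
$$|DF_k(\mu,x)|\le Ce^{-|x|},\qquad|DF_k(\mu+\nu,x)-DF_k(\mu,x)|\le C\varepsilon^{-2/(1-\sigma)}\|\nu\|^\theta,\tag{4.1}$$
$$|\mathcal HF_k(\mu,x)|\le C\varepsilon^{-2\sigma/(1-\sigma)}e^{-(1-\sigma)|x|}.\tag{4.2}$$

The second replaces the power of $\varepsilon$ in (4.2) by a fixed small one when $\gamma$ is close to $1$.

**Proposition 4.2.** *There is $\gamma_0=\gamma_0(\alpha,d)\in[\frac34,1)$ such that $|\mathcal HF_k(\mu,x)|\le C\varepsilon^{-1/8}$ whenever $\gamma>\gamma_0$.*

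The third compares an arbitrary solution with the chain.

**Proposition 4.3.** *Fix $\varepsilon$, and let $\mathsf H$ be a Borel function with $|\mathcal HF_k(\mu,x)|\le\mathsf H(x)$ for all $h,k,\mu,x$. Let $Y$ and $T$ be as in Theorem 1.4, and let $h=T/N$. Then*
$$\limsup_{N\to\infty}|\mathbb EF_0(Y_T)-\mathbb EF_N(Y_0)|\le\mathbb E\int_0^T\!\!\int\frac{\varepsilon Y(s,x)^\gamma}{\varepsilon+Y(s,x)}\,\mathsf H(x)\,dx\,ds.\tag{4.3}$$

*Proof of Theorem 1.4.* (a) As $\alpha\downarrow1$ we have $\sigma\to0$. Choose $\alpha_0\le1+\frac1{2d}$ so that $2\sigma/(1-\sigma)<c_0$ for $\alpha<\alpha_0$. Then $\sigma<\frac12$, and by (4.2) we may take $\mathsf H=C\varepsilon^{-2\sigma/(1-\sigma)}w$.

If $\gamma\le\frac12$, Proposition 3.1 bounds the right side of (4.3) by $C\varepsilon^{c_0-2\sigma/(1-\sigma)}$. If $\gamma>\frac12$, the same bound follows from (2.3). It tends to $0$ with $\varepsilon$.

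(b) Take a weighted geometric mean of (4.2) and the bound of Proposition 4.2, with a small weight on (4.2). This gives $\mathsf H(x)=C\varepsilon^{-1/4}e^{-c|x|}$. By (2.3), the right side of (4.3) is at most $C\varepsilon^{\gamma-1/4}$, which tends to $0$. ∎

*Proof of Theorem 1.2.* Consider two solutions with the same initial law and finite mean initial mass. By Theorem 1.4 they have the same Laplace functional, and hence the same law, at each time $T\le1$.

We now argue as in [EK, Theorem 4.4.2]. Suppose that two solutions have the same joint law at times $t_1<\dots<t_j$. Tilt both by the same bounded probability density, a function of the values at these times, and shift time by $t_j$. We obtain two solutions with a common initial law and finite mean initial mass. So the joint laws agree at $t_1,\dots,t_{j+1}$ whenever $t_{j+1}-t_j\le1$. Induction finishes the proof. ∎

## 5. Proofs of the Key Propositions

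The first two proofs rest on one identity. Run the tagged chain from $(\mu,y)$, and put on top of it the layers
$$W_0=\nu,\qquad V_l=P_hW_l,\qquad W_{l+1}=V_l+\Xi\big(h[a(U_l+V_l)-a(U_l)]\big).$$
Given the whole tagged chain, $W_l$ has mean $P_{lh}\nu$. In particular, the conditional mean of $V_{l-1}(B_l)$ is at most $\|\nu\|(lh)^{-d/2}$. Write
$$\Delta_l=a'(U_{l-1}(B_l))-a'\big((U_{l-1}+V_{l-1})(B_l)\big)\ge0,\qquad e_l=\mathbb E\,DF_{k-l}(S_l+W_l,B_l).$$

Compute $e_{l-1}$ from (2.8), and compute $e_l$ by averaging over the deposit $\zeta_{l-1}$. The two expressions differ only in the argument of $a'$, so
$$e_l-e_{l-1}=h\,\mathbb E[\Delta_l\,\mathcal HF_{k-l}(S'_l+W_l,B_l)].$$
We have $e_0=DF_k(\mu+\nu,y)$. Since $DF_0(\mu,x)=-\varphi(x)F_0(\mu)$, formula (2.10) gives
$$|e_k-DF_k(\mu,y)|\le C\,\mathbb E\min\{1,\|W_k\|\}\le C\min\{1,\|\nu\|\}.$$
Therefore
$$|DF_k(\mu+\nu,y)-DF_k(\mu,y)|\le C\min\{1,\|\nu\|\}+\sum_{l=1}^kh\,\mathbb E\big[\Delta_l\,|\mathcal HF_{k-l}(S'_l+W_l,B_l)|\big].\tag{5.1}$$

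*Proof of Proposition 4.1.* By (2.10), $|DF_k(\mu,x)|\le P_{kh}\varphi(x)\le Ce^{-|x|}$.

Fix $h$. Let $H^*$ be the supremum of $|\mathcal HF_k(\mu,x)|$ over $k,\mu,x$. It is finite, being at most $2b\|\varphi\|_\infty$. Let $L^*$ be the best constant in front of $\|\nu\|^\theta$ in (4.1).

By (2.4), $\Delta_l\le C\varepsilon^{-2}V_{l-1}(B_l)^\theta$. Since $\theta<\min\{1,2/d\}$, Jensen's inequality and (5.1) give
$$L^*\le C+C\varepsilon^{-2}H^*<\infty.$$
On the other hand, (2.7) gives
$$|\mathcal HF_k(\mu,x)|\le C\int_0^\infty\min\{e^{-|x|},L^*z^\theta\}\,z^{-\alpha}\,dz\le C(L^*)^\sigma e^{-(1-\sigma)|x|}.$$
Thus $L^*\le C+C\varepsilon^{-2}(L^*)^\sigma$, so $L^*\le C\varepsilon^{-2/(1-\sigma)}$. Both (4.1) and (4.2) follow. ∎

*Proof of Proposition 4.2.* In this proof $C$ depends only on $\alpha$ and $d$, and $C_\varphi$ may also depend on $\varphi$. Assume $\gamma\ge\gamma_1$ and $1-\gamma\le(2-\alpha)/4$. Put
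$$q=\min\Big\{\frac{\vartheta(\alpha-1)}\alpha,\frac{2-\alpha}8\Big\},\qquad\Psi(\mu,y)=1+\int_0^1\frac{\rho(r)^q}{(\rho(r)+\varepsilon+P_r\mu(y))^{2q}}\,\frac{dr}r.$$
The integrand is at most $\min\{\rho(r)^{-q},\rho(r)^q\varepsilon^{-2q}\}$, so $\Psi\le C\varepsilon^{-q}\le C\varepsilon^{-1/8}$.

For fixed $h$, let $\mathcal N=\sup_{k,\mu,y}|\mathcal HF_k(\mu,y)|/\Psi(\mu,y)$, which is finite. It suffices to show that $\mathcal N\le C_\varphi$.

The function $\Psi$ decreases in $\mu$, and $S'_l\ge U_{l-1}/2$. Hence
$$\Psi(S'_l+W_l,B_l)\le2\Psi(U_{l-1},B_l).$$
Take $\nu=z\delta_y$ in (5.1). Bound $\Delta_l$ by (2.4), and apply Jensen's inequality conditionally on the tagged chain. Then integrate against $n(z)\,dz$, using $\int_0^\infty\log(1+zv)z^{-\alpha}dz=Cv^{\alpha-1}$. With $s=lh$ and $\xi_r$ as in Proposition 3.2, we obtain
$$|\mathcal HF_k(\mu,y)|\le C_\varphi+C(1-\gamma)\mathcal N\sum_{l=1}^k\frac1l\,\mathbb E\big[\xi_0^{\alpha-\gamma}\,\Psi(U_{l-1},B_l)\big].\tag{5.2}$$
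Here we used $hs^{\kappa-1}=\rho(s)^{\alpha-\gamma}/l$.

Splitting the integral that defines $\Psi$ at $r=s$ gives
$$\Psi(U_{l-1},B_l)\le C\rho(s)^{-q}+\rho(s)^{-2q}\int_0^s\rho(r)^q\,\xi_r^{2q}\,\frac{dr}r.$$
Our choices ensure that $\alpha-\gamma+2q\le\alpha/2$ and $2\vartheta(\alpha-\gamma)/\alpha\ge2q$. By Hölder's inequality and Proposition 3.2, both $\mathbb E\xi_0^{\alpha-\gamma}$ and $\mathbb E[\xi_0^{\alpha-\gamma}\xi_r^{2q}]$ are at most $C\Theta^{2q}$. So the expectation in (5.2) is at most
$$C\rho(s)^{-q}\Theta^{2q}\le C\int_{s/4}^{s/2}\frac{\rho(r)^q}{(\rho(r)+\varepsilon+P_r\mu(y))^{2q}}\,\frac{dr}r.$$
The last step uses $P_r\mu(y)\le2^{d/2}P_{s/2}\mu(y)$ for $r\in[s/4,s/2]$.

For each $r$, the sum of $1/l$ over those $l$ with $lh/4\le r\le lh/2$ is at most $2$. Hence the sum in (5.2) is at most $C\Psi(\mu,y)$. We conclude that
$$\mathcal N\le C_\varphi+C_*(1-\gamma)\mathcal N,\qquad C_*=C_*(\alpha,d).$$
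Choose $\gamma_0$ so that the two assumptions on $\gamma$ hold and $C_*(1-\gamma_0)\le\frac12$. Then $\mathcal N\le2C_\varphi$. ∎

*Proof of Proposition 4.3.* For a sub-probability measure $v$, define
$$\mathcal GF_k(\mu,v)=\int\big[F_k(\mu+zv)-F_k(\mu)-z\langle v,DF_k(\mu,\cdot)\rangle\big]\,m(dz).$$
Suppose that $\langle v,e^{-|\cdot|}\rangle\le Ce^{-|x|}$. This holds for $v=\delta_x$, and for $v=p_r(\cdot-x)$ with $r\le1$. By (4.1), the integrand is then bounded by
$$C_\varepsilon\min\{z^{1+\theta},ze^{-|x|}\},\tag{5.3}$$
whose $m$-integral is at most $C_\varepsilon e^{-(1-\sigma)|x|}$.

Since $z_h\to0$, it follows that $\mathcal GF_k(\mu,\delta_x)-\mathcal HF_k(\mu,x)\to0$ as $h\to0$, uniformly in $k$ and $\mu$. The scaling of $m$ also gives
$$(2^\alpha-2)\,\mathcal GF_k(\mu,v)=\int\big[F_k(\mu+2zv)-2F_k(\mu+zv)+F_k(\mu)\big]\,m(dz).\tag{5.4}$$

*Step 1: continuity in the weak topology.* For $1\le l\le k$ and $X_0=\mu$, we have $F_k(\mu)=\mathbb E\,G(P_hX_{l-1})$, where $G(u)=\mathbb EF_{k-l}(u+\Xi(ha(u)))$. Comparing $u$ and $u'$ with $u\wedge u'$ through (2.5), and using (4.1), we get
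$$|G(u)-G(u')|\le C\int|u-u'|\,e^{-|x|}\,dx.$$
By Scheffé's lemma, $P_h$ maps weakly convergent sequences to $L^1$-convergent ones. Taking $l=1$ thus shows that each $F_k$ is weakly continuous.

For general $l$, Lemma 2.1 gives
$$|F_k(\mu)-F_k(\mu')|\le C\|P_{lh}(\mu-\mu')\|_{L^1}+C(lh)^{\kappa/\alpha}(1+\|\mu\|+\|\mu'\|).$$
Now let $h\to0$ and $kh\to t>0$, and let $\mu_h,\mu'_h$ have the same weak limit. Take $l=\lceil\tau/h\rceil$ with $\tau<t$, and afterwards let $\tau\downarrow0$. This gives $F_k(\mu_h)-F_k(\mu'_h)\to0$. By (5.3), (5.4) and dominated convergence, if also $r_h\to0$, then
$$\mathcal GF_k\big(\mu_h,p_{r_h}(\cdot-x)\big)-\mathcal HF_k(\mu'_h,x)\to0.\tag{5.5}$$

*Step 2: telescoping.* Put $t_j=jh$. For $s\in[t_j,t_{j+1})$ write
$$k=N-j-1,\qquad r=t_{j+1}-s,\qquad u_s=P_hY_{t_j},$$
and define
$$G_N(s,x)=\mathcal GF_k\big(P_rY_s,p_r(\cdot-x)\big),\qquad H_N(s,x)=\mathbb E'\mathcal HF_k\big(u_s+\Xi((s-t_j)a(u_s)),x\big).$$
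Here $\mathbb E'$ averages only over $\Xi$. Itô's formula, justified in Appendix B, gives
$$\mathbb EF_k(Y_{t_{j+1}})-\mathbb EF_k(P_hY_{t_j})=\mathbb E\int_{t_j}^{t_{j+1}}\!\!\int Y(s,x)^\gamma G_N(s,x)\,dx\,ds.\tag{5.6}$$
Subtract the expectation of (2.9) and sum over $j$. Writing $Y$ for $Y(s,x)$, we find that $\mathbb EF_0(Y_T)-\mathbb EF_N(Y_0)$ equals
$$\mathbb E\int_0^T\!\!\int\Big[Y^\gamma(G_N-H_N)+(a(Y)-a(u_s))H_N+(Y^\gamma-a(Y))H_N\Big]\,dx\,ds.$$
By (2.3), the third term is bounded by the right side of (4.3). We show that the other two tend to $0$.

*The first term.* Let $s<T$ be a continuity point of the path of $Y$. Then $P_rY_s$ and $u_s$ both converge weakly to $Y_s$. For bounded $g$, (2.6) gives
$$\mathbb E'|\langle\Xi((s-t_j)a(u_s)),g\rangle|\le C_\varepsilon\|g\|_\infty(h\|u_s\|)^{1/\alpha}\to0.$$
So the random measure in the definition of $H_N$ converges to $Y_s$ in probability. By (5.5), $G_N-H_N\to0$. Dominated convergence applies, because $|G_N|+|H_N|\le C_\varepsilon e^{-(1-\sigma)|x|}$ and $Y^\gamma\le1+Y$.

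*The second term.* The function $a$ is Lipschitz. Lemma 2.1 gives
$$\mathbb E\int|P_rY_s(x)-u_s(x)|\,e^{-(1-\sigma)|x|}\,dx\le Ch^{\kappa/\alpha}(1+\mathbb E\|Y_0\|).$$
Also $\|P_rY_s-Y(s,\cdot)\|_{L^1}\to0$ for a.e. $(\omega,s)$, and this norm is at most $2\|Y_s\|$. Hence the second term tends to $0$. ∎

## Appendix A. Proof of Lemma 2.2

For $g,f\in L^1_+$ put $\pi=g+\Pi(f)$. Let $g_t$ and $f_t$ be monotone $C^1$ curves in $L^1_+$. We claim that
$$\frac d{dt}\mathbb EF(\pi_t)=\int\dot g_t(x)\,\mathbb E\,DF(\pi_t,x)\,dx+\iint\dot f_t(x)\,\mathbb E[F(\pi_t+z\delta_x)-F(\pi_t)]\,m_h(dz)\,dx.$$

The first term is the derivative in $g$, by the definition of $\mathcal D$. The second is the derivative in $f$, the usual Poisson perturbation formula [LP, Chapter 19]. Indeed, raising $f$ by $f'$ adds an independent Poisson process, which has two or more points with probability $O(\|f'\|_{L^1}^2)$.

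Both expectations are bounded and continuous in $(g,f)\in L^1\times L^1$, because $\Pi(f)$ and $\Pi(f'')$ can be coupled to agree outside an event of probability $O(\|f-f''\|_{L^1})$. So the two partial derivatives add, which proves the claim.

For (2.8), take $u_t=P_h(\mu+t\nu)$, $g_t=u_t-hba(u_t)$ and $f_t=ha(u_t)$. The same coupling shows that the right side of (2.8) is continuous in $\mu$ for total variation. For (2.9), take $g_t=u-tba(u)$ and $f_t=ta(u)$. ∎

## Appendix B. Proof of (5.6)

For each $p\in\mathbb N$, choose finitely many non-negative $\chi_i\in C_c^\infty$ with supports of diameter at most $1/p$. Require that $\sum_i\chi_i\le1$, with equality on the ball of radius $p$. Pick $x_i\in\operatorname{supp}\chi_i$ and put
$$\pi_p\mu=\sum_i\langle\mu,\chi_i\rangle\delta_{x_i}.$$
Then $\pi_p\mu\to\mu$ weakly.

By (4.1), $F_k(\pi_p\mu)$ is a bounded function of the finitely many non-negative numbers $\langle\mu,\chi_i\rangle$, with bounded $\theta$-Hölder partial derivatives. Mollify this function by averaging over small positive shifts. Apply Itô's formula to the local martingales $\langle Y_s,P_{t_{j+1}-s}\chi_i\rangle$ from (2.2).

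The Taylor remainders obey (5.3), uniformly in $p$ and in the mollification. Moreover
$$\mathbb E\int_0^T\!\!\int Y(s,x)^\gamma e^{-(1-\sigma)|x|}\,dx\,ds<\infty.$$
So the local martingale in Itô's formula is dominated by an integrable variable and has mean zero, and we may remove the mollification. This gives (5.6) with $F_k\circ\pi_p$ in place of $F_k$, and with $\mathcal GF_k(\pi_pP_rY_s,\pi_pp_r(\cdot-x))$ in place of $G_N$.

Finally let $p\to\infty$, using (5.3), (5.4) and the weak continuity of $F_k$. ∎
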